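\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{booktabs}

\newcommand{\nnip}{\textsf{nni+}\xspace}
\newcommand{\dn}{d_{\mathrm{nni+}}}
\newcommand{\de}{d_{\mathrm{nni+}_1}}
\newcommand{\dpc}{d_{\mathrm{PC}}}
\newcommand{\dg}{d_{\mathrm{gNNI}}}
\newcommand{\drot}{d_{\mathrm{gNNI}}^{\mathrm{rot}}}
\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\gate}{\mathrm{gate}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\cl}{C}
\newtheorem{openproblem}{Open Problem}

\title{The nni+ distance between mutation trees in almost-linear time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The nni+ distance in almost-linear time}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Applied computing~Computational biology}
\ccsdesc[300]{Mathematics of computing~Trees}
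\keywords{mutation trees, tree rearrangement distances, maximum flow, hardness of approximation, parameterized algorithms}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
Two mutation trees of a tumor can be compared by counting the local moves that lead from one to the other. Cunha, Kuipers and Nascimento introduced the \nnip move, which shifts a group of sibling subtrees by one level, and computed the resulting distance on $n$ mutations in $O(n^3)$ time. Their algorithm finds a maximum matching in a graph that can have $\Theta(n^2)$ edges.

Our main result is that the exact \nnip distance can be computed deterministically in $n^{1+o(1)}$ time. The key is to assign levels to the mutations so that this graph becomes the reachability relation of a network with $O(n\log n)$ arcs. Conversely, computing the size of a maximum bipartite matching reduces to the \nnip distance in linear time. We also answer the open questions of Cunha et al. The generalized NNI distance with rotations is \NP-complete. With or without rotations, the approximation factor two is optimal under the Unique Games Conjecture. The elementary distance, which moves one subtree at a time, has a linear-time 2-approximation and is fixed-parameter tractable in its excess over the parent--child distance. Finally, the \nnip median problem is \NP-complete for three trees.
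\end{abstract}

\section{Introduction}\label{sec:intro}

A mutation tree records which somatic mutations of a tumor arose in cells that already carried which others. Its root stands for the healthy cell, and each remaining node, internal or not, stands for one mutation. Sequencing data rarely determine this tree, and methods such as SCITE~\cite{jahn2016tree} produce a large sample of candidates. Clustering or summarizing the sample takes many distance computations, so the cost of a single comparison matters.

Some distances count the features on which two trees disagree, such as parent--child pairs~\cite{govek2018consensus}. Others count editing steps~\cite{bernardini2019rearrangement,jahn2021bourque,ckn}. A distance of the second kind comes with an explanation, namely a shortest list of corrections, but it tends to be harder to compute.

\subparagraph{Local moves and their complexity.}
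Jahn, Beerenwinkel and Zhang~\cite{jahn2021bourque} defined the generalized nearest neighbor interchange (gNNI), which redistributes the subtrees around an edge and may rotate that edge. Cunha, Kuipers and Nascimento~\cite{ckn} proposed \nnip, in which subtrees cross the edge in one direction only, and its elementary version, in which a single subtree crosses. Their main theorem expresses the \nnip distance through a maximum matching in a bipartite \emph{tangle graph} and computes it in $O(n^3)$ time. We know of no later improvement. They also proved that the elementary distance and the rotation-free gNNI distance are \NP-complete, and they closed with questions on rotations, approximation, fixed-parameter tractability and medians.

\subparagraph{Contributions.}
The results are compared with earlier work in \autoref{tab:results}.
\begin{itemize}
\item We reduce the \nnip distance, in $O(n\log n)$ time, to one maximum flow computation on $O(n\log n)$ arcs. This gives the distance and an optimal sequence, in compact form, in $n^{1+o(1)}$ time, which is optimal up to the factor $n^{o(1)}$. Making this factor polylogarithmic would do the same for the size of a maximum bipartite matching (\autoref{sec:flow}).
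\item We prove that the gNNI distance with rotations is \NP-complete. Under the Unique Games Conjecture, neither version of gNNI can be approximated within a constant factor below two unless $\mathsf P=\NP$ (\autoref{sec:rot}). A proof of that conjecture has recently been announced~\cite{openai2026ug}. None of our other results depends on it.
\item For the elementary distance we give a linear-time 2-approximation, and an exact algorithm that runs in linear time for every fixed excess over the parent--child distance (\autoref{sec:elem}).
\item We prove that the \nnip median problem is \NP-complete for three trees (\autoref{sec:median}).
\end{itemize}

\begin{table}[t]
\centering\small
\caption{Earlier and new results. The entries marked $*$ assume the Unique Games Conjecture.}\label{tab:results}
\begin{tabular}{lll}
\toprule
problem & before~\cite{ckn,jahn2021bourque} & this paper\\
\midrule
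\nnip distance & $O(n^3)$ & $n^{1+o(1)}$\\
gNNI with rotations & factor $2$; complexity open & \NP-complete; factor $2-\varepsilon$ hard$^*$\\
rotation-free gNNI & factor $2$; \textsf{APX}-hard & factor $2-\varepsilon$ hard$^*$\\
elementary distance & \NP-complete & factor $2$; FPT in the excess\\
\nnip median & open & \NP-complete for three trees\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph{Related techniques.}
The closest algorithmic result is due to Bernardini, Bonizzoni and Gawrychowski~\cite{bernardini2020two}. They showed that the permutation distance between fully labelled trees is equivalent to sparse bipartite matching up to polylogarithmic factors. Their distance and their algorithm are different from ours, but like them we encode the edges of a graph as leaves. Vertex covers in graphs of incompatible clusters were used by Phillips and Warnow~\cite{phillips1996asymmetric} for consensus trees and by Owen and Provan~\cite{owen2011fast} for geodesics in tree space. Speeding up matching by routing edges through auxiliary vertices goes back to Feder and Motwani~\cite{feder1995clique}. The new ingredient here is the level decomposition, which makes such a compression possible for tangles.

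\section{Mutation trees, local moves and the tangle formula}\label{sec:prelim}

\subparagraph{Trees.}
We use the notation of~\cite{ckn}. The set $\T_n$ consists of the trees on $L\cup\{0\}$ rooted at $0$, where $L=\{1,\dots,n\}$ is the set of \emph{labels}. For $R\in\T_n$, we write $u<_Rv$ if $u$ is a proper descendant of $v$, and $\cl_R(v)=\{u:u\le_Rv\}$ is the \emph{cluster} of the label $v$. The two input trees $S,T\in\T_n$ are given by their parent functions $s$ and $t$. Running times refer to the word RAM.

\subparagraph{Moves.}
An \emph{\nnip move} selects a nonempty set $J$ of children of a node $u$. It attaches all of them either to the parent of $u$ (an up-move) or to one child of $u$ outside $J$ (a down-move). It is \emph{elementary} if $|J|=1$. For a \emph{gNNI move} on an edge $uw$, forget the root, keep the edge, and attach every other neighbour of $u$ or $w$ to either one of the two. If $u$ is the parent of $w$, the move is \emph{rotation-free} when the parent of $u$, if any, stays attached to $u$.

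All these moves are reversible. The distances for \nnip moves, elementary moves, rotation-free gNNI moves and all gNNI moves are $\dn$, $\de$, $\dg$ and $\drot$. By~\cite[Sections 2 and 3]{ckn},
\begin{equation}\label{eq:hierarchy}
\drot\le\dg\le\dn\le 2n-2 .
\end{equation}
The parent--child distance is $\dpc=|M|$, where $M=\{v\in L:s(v)\ne t(v)\}$.

\subparagraph{Tangles.}
Let $v\ne x$ be labels with $v\in A\subseteq L$ and $x\in A'\subseteq L$. Call $(A,v)$ and $(A',x)$ \emph{compatible} if $A\cap A'=\emptyset$, or $A'\subseteq A\setminus\{v\}$, or $A\subseteq A'\setminus\{x\}$. In particular, $(\{v\},v)$ is compatible with every $(A',x)$. Let $X$ be the set of labels with $\cl_S(v)\neq\cl_T(v)$, and put
\[
X_-=\{v:\cl_T(v)\subsetneq\cl_S(v)\},\quad X_+=\{v:\cl_S(v)\subsetneq\cl_T(v)\},\quad X_\pm=X\setminus(X_-\cup X_+),
\]
and $\mathrm N(S,T)=|X_-|+|X_+|+2|X_\pm|$. A pair $(a,c)\in X_-\times X_+$ is a \emph{tangle} if $(\cl_T(a),a)$ and $(\cl_S(c),c)$ are not compatible. The tangles are the edges of a bipartite graph $B$ on $W=X_-\cup X_+$. We write $\nu(B)$ for the size of its maximum matching, which by K\H{o}nig's theorem is also the size of its minimum vertex cover.

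\begin{theorem}[{Cunha, Kuipers and Nascimento~\cite[Section 6]{ckn}}]\label{thm:ckn}
\leavevmode
\begin{enumerate}
\item Sets $A_v$ with $v\in A_v\subseteq L$, one for each $v\in L$, are the clusters of a tree in $\T_n$ exactly when the pairs $(A_v,v)$ are pairwise compatible. The tree is then unique.
\item Two trees are one \nnip move apart exactly when a single label has different clusters in them and one of these two clusters contains the other.
\item $\dn(S,T)=\mathrm N(S,T)+\nu(B)$.
\end{enumerate}
\end{theorem}

\section{One small network for all tangles: nni+ in almost-linear time}\label{sec:flow}

A \emph{script} is a list of instructions of the form ``set the cluster of $v$ to $\{v\}$'' or ``set the cluster of $v$ to $\cl_T(v)$'', each of which is one \nnip move when they are executed in order from $S$. An instruction occupies $O(1)$ words.

\begin{theorem}\label{thm:main}
The distance $\dn(S,T)$, and a script of that length that ends in $T$, can be computed in $O(n\log n)$ time plus the time of one maximum flow computation in a network with $O(n\log n)$ vertices and arcs and integer capacities at most $n+1$. In particular, they can be computed deterministically in $n^{1+o(1)}$ time.
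\end{theorem}

\subparagraph{The idea.}
We cannot afford to write down $B$. For example, let $S$ be the path $0,a_1,\dots,a_k,c_1,\dots,c_k,\ell$ and let $T$ be the path $0,c_1,\dots,c_k,a_1,\dots,a_k,\ell$. Then all $k^2$ pairs $(a_i,c_j)$ are tangles.

Instead, we let each $a\in X_-$ inherit tangles from the members of $X_-$ below it in $T$. The obstacle is that an inherited partner $c$ stops being a partner as soon as $\cl_T(a)$ contains $c$, and a network cannot undo reachability. Levels remove this obstacle. The levels of two partners differ by at most one, and a label $c\in X_+$ inside $\cl_T(a)$ has a larger level than $a$. So we inherit only partners whose level is at most that of $a$, and we find the others by exchanging $S$ and $T$.

\subsection{Levels}

Write $u\prec v$ if $u<_Sv$ and $u<_Tv$. This is a strict partial order. The definitions of $X_-$ and $X_+$ give, for every label $u$,
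\begin{equation}\label{eq:order}
u\prec a\iff u<_Ta\quad(a\in X_-),\qquad\qquad u\prec c\iff u<_Sc\quad(c\in X_+).
\end{equation}

\begin{lemma}\label{lem:tangle}
A pair $(a,c)\in X_-\times X_+$ is a tangle if and only if $\cl_T(a)\cap\cl_S(c)\ne\emptyset$ and neither $a\prec c$ nor $c\prec a$.
\end{lemma}
\begin{proof}
If $c\prec a$, then $\cl_S(c)\subseteq\cl_T(c)\subseteq\cl_T(a)\setminus\{a\}$. Conversely, $\cl_S(c)\subseteq\cl_T(a)\setminus\{a\}$ gives $c<_Ta$, and so $c\prec a$ by~\eqref{eq:order}. In the same way, $a\prec c$ is equivalent to $\cl_T(a)\subseteq\cl_S(c)\setminus\{c\}$. These are the two nested cases of compatibility.
\end{proof}

\begin{definition}\label{def:level}
A \emph{switch} of a chain $v_0\prec v_1\prec\dots\prec v_k$ in $W$ is a consecutive pair with one member in $X_-$ and the other in $X_+$. The \emph{level} $h(v)$ of $v\in W$ is the largest number of switches of a chain with $v_0=v$.
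\end{definition}

For $a\in X_-$, let $f(a)$ be the lowest ancestor of $a$ in $S$ that belongs to $X_+$. For $c\in X_+$, let $f(c)$ be the lowest ancestor of $c$ in $T$ that belongs to $X_-$. Whenever $f(v)$ exists, $v\prec f(v)$ by~\eqref{eq:order}.

\begin{lemma}\label{lem:level}
Let $u,v\in W$, $a\in X_-$ and $c\in X_+$.
\begin{enumerate}
\item If $u\prec v$, then $h(u)\ge h(v)$. The inequality is strict if exactly one of $u,v$ is in $X_-$.
\item $h(v)=h(f(v))+1$ if $f(v)$ exists, and $h(v)=0$ otherwise.
\item If $c<_Sa$, then $h(c)\ge h(a)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $u$ in front of a chain that realizes $h(v)$.

(2) By symmetry let $v\in X_-$. If $f(v)$ exists, then $h(v)\ge h(f(v))+1$ by~(1). Now take a chain from $v$ with at least one switch, and let $w$ be its first member in $X_+$. Since $v<_Sw$, the label $f(v)$ exists and $f(v)\le_Sw$. By~\eqref{eq:order}, $f(v)=w$ or $f(v)\prec w$. So the chain has at most $1+h(w)\le1+h(f(v))$ switches.

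(3) If $f(a)$ does not exist, then $h(a)=0$. Otherwise $c<_Sf(a)$, so $c\prec f(a)$ by~\eqref{eq:order}, and $h(c)\ge h(f(a))=h(a)-1$.
\end{proof}

\begin{lemma}\label{lem:linear}
The sets $X_-,X_+,X_\pm$ and all levels can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
We use the interval technique of Day~\cite{day1985optimal}. Number the labels in preorder of $S$, so that each $\cl_S(v)$ is an interval. One bottom-up pass over $T$ finds the smallest and the largest number in each $\cl_T(v)$, and these decide whether $\cl_T(v)\subseteq\cl_S(v)$. The reverse inclusions are tested with the trees exchanged. A top-down pass over each tree finds $f$. As $v<_Sf(v)$, a further top-down pass over $S$ finds $h$ by \autoref{lem:level}(2).
\end{proof}

\subsection{The network}

For $a\in X_-$ and an integer $j$, define
\[
Q(a)=\{c\in X_+:c<_Sa,\ \cl_S(c)\cap\cl_T(a)\ne\emptyset\},\qquad Q_j(a)=\{c\in Q(a):h(c)=j\},
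\]
and let $\Lambda(a)=\{h(a)-1,h(a)\}$.

\begin{lemma}\label{lem:slices}
Let $a\in X_-$ and $c\in X_+$. Then $(a,c)$ is a tangle with $h(c)\le h(a)$ if and only if $c\in Q_j(a)$ for some $j\in\Lambda(a)$.
\end{lemma}
\begin{proof}
Let $(a,c)$ be a tangle with $h(c)\le h(a)$. The cluster $\cl_S(c)$ meets $\cl_T(a)\subseteq\cl_S(a)$, so $a$ and $c$ are comparable in $S$. If $a<_Sc$, then $a\prec c$, contrary to \autoref{lem:tangle}. Hence $c\in Q(a)$, and $h(c)\in\Lambda(a)$ by \autoref{lem:level}(3).

Conversely, let $c\in Q(a)$ with $h(c)\le h(a)$. The relation $c<_Sa$ excludes $a\prec c$, and \autoref{lem:level}(1) excludes $c\prec a$. By \autoref{lem:tangle}, $(a,c)$ is a tangle.
\end{proof}

For any label $y$, let $\pi(y)$ be the lowest proper ancestor of $y$ in $T$ that belongs to $X_-$, if there is one. Then $y\prec\pi(y)$, and we put
\[
P(y)=\{c\in X_+:y\le_Sc<_S\pi(y)\},\qquad P_j(y)=\{c\in P(y):h(c)=j\}.
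\]

\begin{lemma}[inheritance]\label{lem:inherit}
For all $a\in X_-$ and $j\in\Lambda(a)$,
\begin{equation}\label{eq:inherit}
Q_j(a)=\bigcup_{y\in L:\ \pi(y)=a}P_j(y)\ \ \cup\bigcup_{\substack{a'\in X_-:\ \pi(a')=a\\ j\in\Lambda(a')}}Q_j(a').
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi(y)=a$. Every $c\in P(y)$ satisfies $c<_Sa$ and $y\in\cl_S(c)\cap\cl_T(a)$, so $P(y)\subseteq Q(a)$. If moreover $y\in X_-$, then $y<_Sa$ and $\cl_T(y)\subseteq\cl_T(a)$, so $Q(y)\subseteq Q(a)$. Thus the right side is contained in the left side.

Now let $c\in Q_j(a)$ and $\ell\in\cl_S(c)\cap\cl_T(a)$. We have $\ell\ne a$, because $\ell\le_Sc<_Sa$. Hence the sequence $\ell,\pi(\ell),\pi(\pi(\ell)),\dots$ reaches $a$ after at least one step. Let $y$ be the term just before $a$. Then $\ell\le_Sy$ and $\ell\le_Sc$, so $y$ and $c$ are comparable in $S$.
\begin{itemize}
\item If $y\le_Sc$, then $c\in P_j(y)$.
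\item If $c<_Sy$, then $y\neq\ell$, so $y\in X_-$. Since $\ell\in\cl_T(y)$, we get $c\in Q_j(y)$. By \autoref{lem:level}(3) and~(1), $h(y)-1\le j\le h(a)\le h(y)$, so $j\in\Lambda(y)$.\qedhere
\end{itemize}
\end{proof}

The recurrence involves only $2|X_-|$ sets $Q_j(a)$ and at most $2n$ sets $P_j(y)$. The latter are paths in a fixed forest, and so they can share their representation.

\begin{lemma}[network]\label{lem:network}
In $O(n\log n)$ time one can build a digraph $D$ with $O(n\log n)$ vertices and arcs, whose vertex set contains $W$, such that for $a\in X_-$ and $c\in X_+$ there is a path from $a$ to $c$ if and only if $(a,c)$ is a tangle.
\end{lemma}
\begin{proof}
\emph{Gates.} Let $\Phi$ be the forest on $X_+$ in which the parent of $c$ is its lowest proper ancestor in $S$ that belongs to $X_+$. An \emph{upward path} consists of a vertex of $\Phi$ and its first few ancestors. Tabulate the $2^i$-th ancestor in $\Phi$ of every vertex, for all $i\le\log_2n$; these are the usual jump pointers~\cite{bender2004level}. Create a vertex $\gate(c,i)$ whenever an upward path with $2^i$ vertices starts at $c$, and identify $\gate(c,0)$ with $c$. Add arcs from $\gate(c,i+1)$ to $\gate(c,i)$ and to $\gate(c',i)$, where $c'$ is the $2^i$-th ancestor of $c$.

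The labels reachable from $\gate(c,i)$ are exactly those of its path. Following the binary expansion of its length, any upward path splits into the paths of $O(\log n)$ gates, which are found in $O(\log n)$ time.

\emph{The sets $P_j(y)$.} For every $y$, top-down passes give $\pi(y)$ and the lowest $c_y\in X_+$ with $y\le_Sc_y$, when they exist. If $c_y$ does not exist, then $P(y)$ is empty. Otherwise $P_j(y)$ consists of the vertices between $c_y$ and its root in $\Phi$ that have level $j$ and are deeper in $S$ than $\pi(y)$. Towards the root, the depth in $S$ decreases, and the level does not increase by~\eqref{eq:order} and \autoref{lem:level}(1). So $P_j(y)$ is empty or an upward path, and binary search with the jump pointers finds its ends in $O(\log n)$ time.

\emph{Half of the tangles.} For each $a\in X_-$ and $j\in\Lambda(a)$, create a vertex $\langle a,j\rangle$ and an arc $a\to\langle a,j\rangle$. Give $\langle a,j\rangle$ arcs to the gates that make up $P_j(y)$, for each $y$ with $\pi(y)=a$. Give it also an arc to $\langle a',j\rangle$, for each $a'\in X_-$ with $\pi(a')=a$ and $j\in\Lambda(a')$. Each label has at most one value of $\pi$, so this adds $O(n\log n)$ arcs in $O(n\log n)$ time. Call the resulting digraph $D_1$.

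By~\eqref{eq:inherit} and induction from the leaves of $T$, the labels reachable from $\langle a,j\rangle$ are exactly those of $Q_j(a)$. By \autoref{lem:slices}, $a$ reaches $c$ in $D_1$ if and only if $(a,c)$ is a tangle with $h(c)\le h(a)$.

\emph{The other half.} Exchanging $S$ and $T$ exchanges $X_-$ and $X_+$, and it preserves $\prec$, the levels and the graph $B$. Apply the construction to the exchanged trees and reverse all arcs. In the resulting digraph $D_2$, the label $a$ reaches $c$ if and only if $(a,c)$ is a tangle with $h(a)\le h(c)$.

Let $D$ be the union of $D_1$ and $D_2$, which share only the vertices of $W$. In both, no arc enters $X_-$ and no arc leaves $X_+$. Therefore every path from $a$ to $c$ in $D$ lies entirely in $D_1$ or entirely in $D_2$.
\end{proof}

\subsection{From a minimum cut to an optimal sequence}

\begin{proof}[Proof of \autoref{thm:main}]
Give every arc of $D$ capacity $n+1$. Add a source $\sigma$ and a sink $\tau$, with arcs of capacity one from $\sigma$ to each $a\in X_-$ and from each $c\in X_+$ to $\tau$. A minimum cut has capacity at most $n$, so it consists of unit arcs. By \autoref{lem:network}, deleting the unit arcs of a set $Y\subseteq W$ separates $\sigma$ from $\tau$ exactly when $Y$ is a vertex cover of $B$. So the maximum flow has value $\nu(B)$, and one search of the residual network gives a minimum vertex cover $Y$. The distance follows from \autoref{thm:ckn}(3) and \autoref{lem:linear}.

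For the script we use the schedule of~\cite{ckn}, with an explicit order in place of the topological sort used there. Instructions that change nothing are left out.
\begin{enumerate}
\item Set the cluster of each $v\in X_\pm\cup Y$ to $\{v\}$.
\item Set the cluster of each $a\in X_-\setminus Y$ to $\cl_T(a)$, by nondecreasing $|\cl_S(a)|$.
\item Set the cluster of each $c\in X_+\setminus Y$ to $\cl_T(c)$, by nonincreasing $|\cl_T(c)|$.
\item Set the cluster of each $v\in X_\pm\cup Y$ to $\cl_T(v)$.
\end{enumerate}
With counting sort, the list is produced in $O(n)$ time. It has at most $\mathrm N+|Y|=\dn(S,T)$ instructions and ends with the clusters of $T$. Each instruction only shrinks or only enlarges one cluster. By \autoref{thm:ckn}(1) and~(2), it remains to show that the clusters stay pairwise compatible.

Two clusters of the same tree are compatible, and a singleton is compatible with everything. So we only need to check $(\cl_T(x),x)$ against $(\cl_S(v),v)$ when $x$ is treated before $v$ in steps 2 and~3.
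\begin{itemize}
\item If $x,v\in X_-$, then $|\cl_S(x)|\le|\cl_S(v)|$. So $\cl_S(x)$ is disjoint from $\cl_S(v)$ or contained in $\cl_S(v)\setminus\{v\}$, and the same holds for its subset $\cl_T(x)$.
\item If $x,v\in X_+$, then $|\cl_T(v)|\le|\cl_T(x)|$, and the symmetric argument applies.
\item If $x\in X_-$ and $v\in X_+$, then $(x,v)$ is not a tangle, because $Y$ contains neither label.
\end{itemize}

Finally, a maximum flow in a digraph with $m$ arcs and polynomially bounded integer capacities can be computed deterministically in $m^{1+o(1)}$ time. This is the theorem of van den Brand et al.~\cite{brand2023deterministic}, which derandomizes that of Chen et al.~\cite{chen2025maximum}. Here $m=O(n\log n)$.
\end{proof}

The reduction is also useful without advanced flow algorithms. Plain augmenting paths give the running time $O((\nu(B)+1)\,n\log n)$.

An instruction for $v$ is expanded into its set $J$ in $O(n)$ time: take the children of $v$ outside the new cluster, or the siblings of $v$ inside it. All sets $J$ can thus be listed in $O(n^2)$ time, and this cannot be improved in the worst case. Indeed, let $S$ be a path of $k$ labels below the root with $k$ further leaves under its lowest label, and obtain $T$ by attaching these leaves to the root. An optimal sequence changes each cluster of the path once and changes no other cluster, so each of its $k$ moves has $|J|=k$.

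\subsection{The distance is as hard as bipartite matching}

\begin{theorem}\label{thm:matching}
Let $G=(V_-\cup V_+,E)$ be a bipartite graph with $m\ge1$ edges and no isolated vertices. In $O(m)$ time one can build trees $S,T$ with at most $3m$ labels such that $\dn(S,T)=|V_-|+|V_+|+\nu(G)$.
\end{theorem}
\begin{proof}
The labels are the vertices and the edges of $G$. In $S$, the vertices of $V_-$ form a path below the root, those of $V_+$ are children of the lowest vertex of this path, and every edge is a leaf below its end in $V_+$. The tree $T$ is defined in the same way with $V_-$ and $V_+$ exchanged.

Let $E(v)$ be the set of edges at $v$. For $a\in V_-$ we have $\cl_T(a)=\{a\}\cup E(a)\subsetneq\cl_S(a)$, and for $c\in V_+$ we have $\cl_S(c)=\{c\}\cup E(c)\subsetneq\cl_T(c)$. So $X_-=V_-$, $X_+=V_+$ and $X_\pm=\emptyset$. Neither of $\cl_T(a)$ and $\cl_S(c)$ contains the other, and they meet exactly when $ac\in E$. Hence $B=G$, and \autoref{thm:ckn}(3) applies.
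\end{proof}

An $n\,\mathrm{polylog}\,n$ algorithm for $\dn$ would therefore compute the matching number of any bipartite graph in $m\,\mathrm{polylog}\,m$ time. To our knowledge no such algorithm is known. In the other direction, by \autoref{thm:main}, a maximum flow algorithm with that running time would give one for $\dn$.

\section{gNNI with rotations is NP-complete, and the factor two is optimal}\label{sec:rot}

Both gNNI distances have polynomial-time 2-approximations. For $\dg$ this is proved in~\cite{ckn}. For $\drot$ it follows from the bounds $\frac12\mathrm{RF}\le\drot\le\mathrm{RF}$ of~\cite{jahn2021bourque}, where RF is the size of the symmetric difference of the two cluster families.

\begin{theorem}\label{thm:rot}
Deciding whether $\drot(S,T)\le k$ is \NP-complete, even for trees of depth two. Assuming the Unique Games Conjecture, for every $\varepsilon>0$ it is \NP-hard to approximate $\drot$ or $\dg$ within a factor $2-\varepsilon$.
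\end{theorem}

\subparagraph{Idea of the reduction.}
The reduction of~\cite{ckn} for $\dg$ lets leaves travel between children of the root, and its authors observe that rotations can shorten the solution. We replace each of these children by many copies. A move then acts like a telephone call between its two ends, as in gossip problems~\cite{baker1972gossips}. One call can serve two purposes at once. However, the nodes that have heard from a given node always form a subtree, and this makes such savings rare.

Two similar ideas appear elsewhere. Bellitto et al.~\cite{bellitto2026designing} express the number of one-way calls needed to meet given requests through a feedback vertex set. Bjerkevik et al.~\cite{bjerkevik2026flip} use blow-ups of a conflict graph for flips of non-crossing trees.

\subparagraph{The construction.}
Let $G$ be a digraph on $p\ge2$ vertices without loops or isolated vertices, and let $\fvs(G)$ be the least number of vertices whose removal makes it acyclic. Put $r=p^2$ and $q=pr$. Each vertex $x$ of $G$ gives a set $V_x$ of $r$ labels, called \emph{hubs}, which are children of the root in both trees. For each arc $x\to y$ and all $a\in V_x$ and $b\in V_y$, add a \emph{bundle} of $4q+1$ leaves, whose parent is $a$ in $S$ and $b$ in $T$.

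\begin{lemma}[upper bound]\label{lem:rot-ub}
$\dg(S,T)\le r\,(p+\fvs(G))$.
\end{lemma}
\begin{proof}
Let $F$ be a minimum feedback vertex set. All moves are on edges between the root and a hub. First, each hub of a vertex in $F$ hands its leaves to the root. Next, treat the vertices of $G-F$ in topological order. Each of their hubs uses one move to hand over its old leaves and take its new ones, which have already reached the root. Finally, each hub of a vertex in $F$ takes its new leaves.
\end{proof}

\begin{lemma}[lower bound]\label{lem:rot-lb}
$\drot(S,T)\ge r\,(p+\fvs(G))-\binom{p+1}{2}$.
\end{lemma}
\begin{proof}
Let $S=T_0,T_1,\dots,T_m=T$ be a shortest gNNI sequence, viewed as unrooted trees. By \autoref{lem:rot-ub}, $m\le2q$. A move on $uw$ \emph{touches} $u$ and $w$, and it creates or deletes only edges at these two nodes. At most $4q$ nodes are ever touched, so every bundle has a leaf that is never touched. Such a leaf stays a leaf, and its neighbour can change only from one end of a move to the other.

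\emph{Opening moves.} Every hub is the first or the last neighbour of such a leaf, and these two neighbours differ. So every hub is touched. The first move that touches a hub \emph{opens} it. Two hubs that have not been touched are nonadjacent, as they are in $S$. Hence the $q$ opening moves are distinct. For a vertex $x$ of $G$, let $z_x$ be the hub of $V_x$ that is opened last, and let $\theta_x$ be the index of that move.

\emph{Informed sets.} Put $I_x(0)=\{z_x\}$. If move $i$ is on $uw$ and $I_x(i-1)$ contains $u$ or $w$, put $I_x(i)=I_x(i-1)\cup\{u,w\}$. Otherwise put $I_x(i)=I_x(i-1)$. These sets have three properties.
\begin{enumerate}
\item[(I1)] $I_x(i)=\{z_x\}$ for $i<\theta_x$, and every member of $I_x(i)$ other than $z_x$ is touched by one of the first $i$ moves.
\item[(I2)] If $x\to y$ is an arc, then $V_y\subseteq I_x(m)$.
\item[(I3)] $I_x(i)$ is connected in $T_i$.
\end{enumerate}
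Property (I1) is immediate. For (I2), let $b\in V_y$ and take an untouched leaf of the bundle from $z_x$ to $b$. By induction its neighbour in $T_i$ lies in $I_x(i)$, and its last neighbour is $b$. For (I3), use induction on $i$. If $u,w\notin I_x(i-1)$, then no edge inside this set changes. Otherwise $I_x(i)$ contains $u$ and $w$ and is connected in $T_{i-1}$. Contracting $uw$ in $T_{i-1}$ and in $T_i$ gives the same tree, so $I_x(i)$ is also connected in $T_i$.

\emph{Informing moves.} Let $F$ be the set of vertices $y$ of $G$ that have an in-neighbour $x$ with $\theta_x>\theta_y$, and fix one such in-neighbour $x(y)$ for each $y\in F$. The value $\theta$ increases along every arc of $G-F$, so $|F|\ge\fvs(G)$. For $y\in F$ and $b\in V_y$, the move at which $b$ enters $I_{x(y)}$ \emph{informs} $b$. It exists by (I2). By (I1) its index is at least $\theta_{x(y)}>\theta_y$, so it does not open $b$. It is a move on an edge $bb'$, where $b'$ already belongs to $I_{x(y)}$.

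Suppose that the move informing $b$ is an opening move. Then it opens $b'$, and $b'=z_{x(y)}$ by (I1). There are only $p$ such moves, and none of them informs the hub that it opens. So at most $p$ hubs are informed by opening moves.

Suppose that move $i$ informs two hubs, $b$ with respect to $x$ and $b'$ with respect to $x'$. Then $I_x(i-1)$ contains $b'$ but not $b$, while $I_{x'}(i-1)$ contains $b$ but not $b'$. By (I3) these two sets lie on opposite sides of the edge $bb'$ of $T_{i-1}$, so they are disjoint. From time $i$ on, $I_x$ and $I_{x'}$ intersect. This happens at most once for each pair $\{x,x'\}$, so at most $\binom p2$ moves inform two hubs.

In total $r|F|$ hubs are informed. Hence at least $r|F|-p-\binom p2$ moves are not opening moves, and $m\ge q+r\,\fvs(G)-\binom{p+1}2$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:rot}]
The instance has polynomial size, and $\binom{p+1}2<r$. The two lemmas and~\eqref{eq:hierarchy} give
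\begin{equation}\label{eq:sandwich}
p+\fvs(G)-1\ <\ \drot(S,T)/r\ \le\ \dg(S,T)/r\ \le\ p+\fvs(G).
\end{equation}
Thus $\fvs(G)\le k$ if and only if $\drot(S,T)\le r(p+k)$, and the former is \NP-hard to decide~\cite{karp1972reducibility}. Membership in \NP follows from~\eqref{eq:hierarchy}.

Svensson~\cite[Theorem 1.1]{svensson2012hardness} proved the following under the Unique Games Conjecture. For every $\delta>0$, given a digraph $G_0$ with $p_0$ vertices, it is \NP-hard to distinguish $\fvs(G_0)\le\delta p_0$ from $\fvs(G_0)\ge(1-\delta)p_0$. If more than $\delta p_0$ vertices have loops, the second case holds. Otherwise delete these vertices, then delete the isolated vertices, and call the result $G$. If $G$ is empty, the first case holds (for $\delta<1/2$).

In the first case, \eqref{eq:sandwich} shows that both distances, divided by $r$, are at most $(1+\delta)p_0$. In the second case $p\ge\fvs(G)\ge(1-2\delta)p_0$, so both exceed $2(1-2\delta)p_0-1$ after division by $r$. For small $\delta$ and large $p_0$, the ratio of these bounds is larger than $2-\varepsilon$.
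\end{proof}

\section{The elementary operation: a factor two, and few extra moves}\label{sec:elem}

Both results of this section use the simple undirected graph $U=S\cup T$ on $L\cup\{0\}$. They also use the following restatement of the definition. Changing the parent of $v$ from $a$ to a node $b\ne v$ is an elementary move exactly when $a$ and $b$ are adjacent in the current tree.

\subsection{A 2-approximation}

A \emph{block} of a connected graph is a bridge or a maximal 2-connected subgraph. We write $\beta(U)$ for the number of blocks of $U$.

\begin{theorem}\label{thm:blocks}
$n-\beta(U)\le\de(S,T)\le2\,(n-\beta(U))$, and a sequence that meets the upper bound can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
Consider a sequence of $m$ elementary moves from $S$ to $T$, and let $U_i$ be the union of its first $i+1$ trees. Then $U_0=S$ has $n$ blocks. If move $i$ takes $v$ from $a$ to $b$, then $U_i$ arises from $U_{i-1}$ by adding the edge $vb$, unless it is already present. The edges $va$ and $ab$ belong to $U_{i-1}$. So the new edge merges at most the two blocks that contain them and leaves all other blocks unchanged. Hence $\beta(U_m)\ge n-m$. Adding edges to a connected graph never increases its number of blocks, so $\beta(U)\ge\beta(U_m)$, and $m\ge n-\beta(U)$.

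For the upper bound, let $\rho_K$ be the vertex of the block $K$ that is closest to $0$ in $U$. Every label $v$ lies in exactly one block $K$ with $v\ne\rho_K$, and we put $\rho(v)=\rho_K$. The path from $v$ to $0$ in $S$ passes through $\rho_K$ and stays inside $K$ until then. So $s(v)\in K$, and each block $K$ contains a label whose parent in $S$ is $\rho_K$.

Process the labels in preorder of $S$, making each $v$ a child of $\rho(v)$. If $s(v)=\rho(v)$, no move is needed. Otherwise $\rho(s(v))=\rho(v)$ and $s(v)$ has already been processed, so one up-move suffices. After at most $n-\beta(U)$ moves we reach the tree with parent function $\rho$. The same tree is reached from $T$, and we reverse that second sequence. The blocks are found in linear time~\cite{hopcroft1973efficient}.
\end{proof}

\subsection{Fixed-parameter tractability in the excess}

Cunha et al.~\cite{ckn} decide in linear time whether $\de=\dpc$. They choose a witness for each move and test the resulting order constraints for cycles. We extend their method to every fixed excess. What makes this possible is that a small excess forces $U$ to have small treewidth.

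\begin{theorem}\label{thm:fpt}
Whether $\de(S,T)\le\dpc(S,T)+k$ can be decided in time $g(k)\,n$, for a computable function $g$.
\end{theorem}

A \emph{plan} gives each label $v$ a list of parents $s(v)=\gamma_0(v),\gamma_1(v),\dots,\gamma_{m(v)}(v)=t(v)$. All entries differ from $v$, consecutive entries are distinct, and $\sum_vm(v)\le|M|+k$. A sequence of elementary moves from $S$ \emph{realizes} the plan if each label passes through exactly its listed parents, in order. So $\de\le\dpc+k$ if and only if some plan is realizable.

Let $H=\{v:m(v)\ge2\}$. A label outside $H$ has $m(v)=1$ if it belongs to $M$ and $m(v)=0$ otherwise. The bound on $\sum_vm(v)$ is therefore equivalent to
\begin{equation}\label{eq:budget}
\sum_{v\in H}m(v)-|H\cap M|\le k .
\end{equation}
It follows that $|H|\le k$, that $m(v)\le k+1$ for all $v$, and that the lists have at most $k$ intermediate entries in total.

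\begin{lemma}\label{lem:tw}
There is an absolute constant $c_0$ such that $\de(S,T)\le\dpc(S,T)+k$ implies that $U$ has treewidth at most $k+c_0$.
\end{lemma}
\begin{proof}
Fix a realizable plan. Orient each edge of $U-H$ from child to parent in a tree that contains it. The out-neighbours of a label $v$ are then among $s(v)$ and $t(v)$. Suppose that it has two. Then $v$ moves directly from $s(v)$ to $t(v)$, and at that moment one of these two nodes is a child of the other. That child $w$ lies outside $H$, so its parent is always $s(w)$ or $t(w)$. Hence $s(v)$ and $t(v)$ are adjacent in $U-H$.

A graph with an orientation in which every out-neighbourhood is a clique is called \emph{1-perfectly orientable}. Dallard, Milani\v{c} and \v{S}torgel~\cite{dallard2021treewidth} proved that the treewidth of such a graph is bounded by a function of its clique number. The graph $U-H$ is a union of two forests, so it contains no $K_5$, and its treewidth is at most a constant $c_0$. Putting $H$ back increases the treewidth by at most $k$.
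\end{proof}

\begin{proof}[Proof of \autoref{thm:fpt}]
The \emph{events} of a plan are the pairs $(v,i)$ with $1\le i\le m(v)$. A \emph{witness} for $(v,i)$ is a pair $(w,j)$ with $w\in L$, $0\le j\le m(w)$ and
\[
\{w,\gamma_j(w)\}=\{\gamma_{i-1}(v),\gamma_i(v)\}.
\]
A choice of one witness per event defines a digraph on the events, with the arcs
\[
(v,i)\to(v,i+1),\qquad (w,j)\to(v,i),\qquad (v,i)\to(w,j+1),
\]
where $(w,j)$ is the witness of $(v,i)$ and an arc is present only if both of its ends are events.

The plan is realizable if and only if some choice makes this digraph acyclic. Given a realization, take as witness the lower end $w$ of the edge along which $v$ moves, together with the number of moves that $w$ has made so far. All arcs then point forward in time. Conversely, execute the events in a topological order. At the event $(v,i)$, the witness $w$ has made exactly $j$ moves. So the old and the new parent of $v$ are adjacent, and the event is an elementary move.

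We express this condition in monadic second-order logic over the structure with universe $L\cup\{0\}$ and two binary relations, the graphs of $s$ and $t$.
\begin{itemize}
\item A plan is determined by the members of $H$, the lengths of their lists and the intermediate entries. We take a finite disjunction over $|H|$ and the lengths, and we quantify at most $2k$ nodes existentially. The statements ``$m(v)\ge i$'' and ``$\gamma_j(v)=u$'', and the conditions on a plan including~\eqref{eq:budget}, are then first-order.
\item A witness for $(v,i)$ is determined by $j\le k+1$ and by whether $w$ is the old or the new parent of $v$. So a choice of witnesses is encoded by $2(k+1)(k+2)$ existentially quantified sets of labels. Its validity and the arcs of its digraph are first-order in these sets.
\item A set of events is encoded by $k+1$ sets of labels. The digraph is acyclic exactly when every nonempty set of events has a member with no in-neighbour in the set.
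\end{itemize}
This gives a sentence $\varphi_k$, computable from $k$, that holds exactly when $\de\le\dpc+k$.

The Gaifman graph of the structure is $U$. For fixed $k$, Bodlaender's algorithm~\cite{bodlaender1996linear} finds in linear time a tree decomposition of $U$ of width at most $k+c_0$, or reports that there is none. In the latter case we answer no, by \autoref{lem:tw}. In the former case Courcelle's theorem~\cite{courcelle1990monadic} evaluates $\varphi_k$ in linear time. Both algorithms depend computably on $k$.
\end{proof}

\section{The nni+ median is NP-complete}\label{sec:median}

A \emph{median} of a list of trees is a tree of $\T_n$ whose total distance to them is minimum. For two trees, either input is a median by the triangle inequality. For three trees we encode independent sets as compatible clusters, as Phillips and Warnow~\cite{phillips1996asymmetric} did for asymmetric median trees.

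\begin{theorem}\label{thm:median}
Given $T_1,T_2,T_3\in\T_n$ and an integer $k$, it is \NP-complete to decide whether some $R\in\T_n$ satisfies $\sum_{i=1}^3\dn(R,T_i)\le k$.
\end{theorem}
\begin{proof}
The problem is in \NP by \autoref{thm:main}. Let $G=(V,E)$ be a graph without isolated vertices, given with a partition of $V$ into nonempty independent sets $V_1,V_2,V_3$. Computing the independence number $\alpha(G)$ is \NP-hard for such graphs. Indeed, subdividing every edge of a graph twice produces such a partition and raises $\alpha$ by the number of edges~\cite{poljak1974note}.

The labels are $V\cup E\cup\{z_1,z_2,z_3\}$. In $T_i$, the vertices of $V\setminus V_i$ form a path below the root. The children of the lowest vertex of this path are the vertices of $V_i$, the label $z_i$, and the edges with no end in $V_i$. Every other edge is a child of its end in $V_i$, and the two labels $z_j$ with $j\ne i$ are children of the root.

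For $v\in V_i$, let $A_v=\cl_{T_i}(v)$, which consists of $v$ and the edges at $v$. For $j\ne i$, the cluster $\cl_{T_j}(v)$ contains $A_v$ and $z_j$, and it contains no other $z$. So the three input clusters of $v$ are $A_v$ and two incomparable proper supersets of $A_v$. We show that the optimum is $3|V|-\alpha(G)$.

($\ge$) Let $R$ be any tree. A label contributes $0$, $1$ or $2$ to $\mathrm N(R,T_i)$, according to whether its two clusters are equal, strictly nested or incomparable. Consider the total contribution of $v\in V$ over $i=1,2,3$. It is $2$ if $\cl_R(v)=A_v$. It is $0+1+2=3$ if $\cl_R(v)$ is one of the other two input clusters. In all remaining cases it is at least $3$. For adjacent $u$ and $v$, the sets $A_u$ and $A_v$ meet and are not nested. So the vertices with $\cl_R(v)=A_v$ form an independent set, and $\sum_i\dn(R,T_i)\ge\sum_i\mathrm N(R,T_i)\ge3|V|-\alpha(G)$.

($\le$) Let $Z$ be a maximum independent set. In $R$, make each edge with an end in $Z$ a child of that end, and make all other labels children of the root. Then $\cl_R(v)\subseteq\cl_{T_i}(v)$ for all labels $v$ and all $i$. So there are no tangles, and $\dn(R,T_i)$ is the number of labels whose clusters differ. A vertex of $Z$ is counted for two values of $i$, every other vertex for three, and the remaining labels never. The total is $3|V|-|Z|$.
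\end{proof}

\section{Discussion and conclusion}\label{sec:conclusion}

The \nnip distance between two mutation trees can be computed exactly in almost-linear time, although the graph behind its formula may have quadratic size. Its complexity now lies between those of two classical problems, bipartite matching from below and maximum flow from above. Among the local moves considered here, \nnip is the only tractable one unless $\mathsf P=\NP$. The elementary distance and both gNNI distances are \NP-complete, and all three can be approximated within a factor two. The tractability of \nnip does not extend to medians of three trees.

For applications, the augmenting-path version of \autoref{thm:main} is the natural one to implement. It needs only tree traversals, jump pointers and graph searches, and it runs in near-linear time when the trees have few disjoint tangles. \autoref{thm:fpt}, in contrast, is a classification result, since the function $g$ obtained from Courcelle's theorem is very large.

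\begin{openproblem}
(i) Does $\dn$ reduce to unit-capacity bipartite matching with only polylogarithmic overhead? (ii) Can $\de$ be approximated within a constant factor below two? (iii) Can the function $g$ of \autoref{thm:fpt} be taken to be $2^{O(k\log k)}$?
\end{openproblem}

\end{document}
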